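\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{fullpage,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trop}{trop}

\title[Morphisms between moduli stacks of curves]{Morphisms between moduli stacks of curves in tropical and logarithmic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
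Huszar, Marcus, and Ulirsch proved that the clutching and gluing maps between moduli stacks of stable curves are sub-logarithmic and commute with tropicalization. We show that, in characteristic different from two, this holds for \emph{every} morphism between products of these stacks, provided that the factors of the source have genus at least two. The bound on the genus is sharp. In every genus, the sub-logarithmic morphisms are exactly those built from clutching, gluing, forgetful, constant, and Frobenius maps. Both results follow from a classification of the families of stable curves over a product of moduli stacks.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results}
Let $k$ be an algebraically closed field of characteristic $p\neq 2$, where $p=0$ is allowed. We call a finite product $B$ of the moduli stacks $\Mb_{g,n}$ of \cite{DM,Kn} a \emph{moduli product}. There are three familiar sources of morphisms $B\to\Mb_{h,m}$:
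\begin{itemize}
\item the \emph{constant maps};
\item the \emph{standard maps}, which project to one factor, forget some markings (possibly none), relabel the others, and apply the $k$-linear Frobenius $\Fr_q\colon C\mapsto C^{(q)}$, where $q\geq1$ is a power of $p$ (and $q=1$ if $p=0$); and
\item composition with the \emph{clutching and gluing maps} $\xi_\Gamma\colon\prod_v\Mb_{h_v,m_v}\to\Mb_{h,m}$ associated to stable graphs $\Gamma$.
\end{itemize}
A morphism is \emph{tautological} if it has the form $\xi_\Gamma\circ(f_v)_v$ with every $f_v$ constant or standard.

In \cite{HMU}, Huszar, Marcus, and Ulirsch adjoin an absorbing element $\infty$ to a logarithmic structure and call the resulting morphisms \emph{sub-logarithmic}. Their main theorem \cite[Theorem 1.1]{HMU} says that the clutching and gluing maps are sub-logarithmic and commute with tropicalization. In this article we determine all morphisms between moduli products that have this property. It is enough to treat targets with one factor.

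The article is organized as follows. In Section~\ref{sec_pieces} we cut a morphism into pieces whose general fibers are smooth and give a criterion for it to be sub-logarithmic. Section~\ref{sec_surfaces} contains our main tool, a bound on the anticanonical degree of a curve in a surface along which a family acquires a node. In Sections~\ref{sec_zero}, \ref{sec_one}, and \ref{sec_high} we apply it to blow-ups of $\PP^1\times\PP^1$, to rational elliptic surfaces, and to cubic surfaces, and we classify morphisms by induction on the genus. Section~\ref{sec_trop} draws the logarithmic and tropical conclusions (see Theorems~\ref{thm_log} and~\ref{thm_trop}), which we summarize as follows.

\begin{theorem}\label{thm_main}
Let $B$ be a moduli product and $f\colon B\to\Mb_{h,m}$ a morphism of algebraic stacks over $k$.
\begin{enumerate}[(i)]
\item If all factors of $B$ have genus at least two, then $f$ is sub-logarithmic, in a unique way, and commutes with tropicalization.
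\item For arbitrary $B$, the morphism $f$ is sub-logarithmic if and only if it is tautological. In this case it commutes with tropicalization.
\end{enumerate}
\end{theorem}

Nothing is assumed about $h$ and $m$, or about the behavior of $f$ along the boundary. The geometric content of Theorem~\ref{thm_main} is the following classification.

\begin{theorem}\label{thm_class}
Let $B$ be a moduli product and $f\colon B\to\Mb_{h,m}$ a non-constant morphism whose image meets $\M_{h,m}$. Then $f$ is standard, or it factors through a projection followed by a forgetful map to $\Mb_{0,4}$ or $\Mb_{1,1}$.
\end{theorem}

Since \cite{HMU}, Holmes and Spelier \cite{HS} have made the gluing maps logarithmic in the usual sense by giving the legs finite lengths, and this has been extended to logarithmic stable maps in \cite{HHS}. These works, like \cite{ACP,CCUW}, study the gluing and forgetful maps rather than arbitrary morphisms.

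Closer to Theorem~\ref{thm_class} are the descriptions of fibrations of $\Mb_{g,n}$ in \cite{GKM,BM} and of its automorphisms in \cite{BM,Ma} (see \cite{FaM} for positive characteristic). Over $\mathbb{C}$, De Pool and Souto \cite{DPS}, improving on \cite{AAS}, show that non-constant holomorphic maps $\M_{g,n}\to\M_{h,m}$ are forgetful if $g\geq4$ and $h\leq3\cdot2^{g-3}$. De Pool \cite{DP} classifies, with no bound on $h$, the homomorphisms of mapping class groups that send Dehn twists to multitwists. This is the topological counterpart of Theorem~\ref{thm_main}~(ii) for a single factor of large genus. The last three papers begin with a family that is smooth over all of $\M_{g,n}$, or with its monodromy. The point of Theorem~\ref{thm_main}~(i) is that a family over $\Mb_{g,n}$ cannot degenerate in the interior. We do not use these results.

\subsection{The role of the hypotheses}\label{sec_examples}
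The bound on the genus in Theorem~\ref{thm_main}~(i) is sharp. If $B$ has a factor of positive dimension and genus at most one, then a cross-ratio or the $j$-invariant is a surjection $B\to\PP^1$. Identify $\PP^1$ with $\Mb_{0,4}$ in such a way that some interior point of $B$ maps to the boundary. By Proposition~\ref{prop_criterion}, the resulting morphism is not sub-logarithmic.

It is essential to work with stacks. The double cover of a line branched at six points defines a surjection $\overline{M}_{0,6}\to\overline{M}_2$ of coarse moduli spaces.

Finally, Theorem~\ref{thm_main}~(ii) is false in characteristic two. There $t\mapsto(0,1,\infty,t,t+1)$ maps $\M_{0,4}$ to $\M_{0,5}$, and it extends to a logarithmic morphism that is not tautological. We do not know whether Part (i) holds in characteristic two.

\section{Pieces and sub-logarithmic morphisms}\label{sec_pieces}

\subsection{Conventions and known results}
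We identify a morphism $f\colon B\to\Mb_{h,m}$ with the corresponding family of curves. It is \emph{non-degenerate} if its generic fiber is smooth. Its \emph{discriminant} is then the divisor in $B$ over which the fibers are singular. We say that $f$ is constant on a subset if the induced map to the coarse moduli space is. A node of a family has an \'etale local equation $xy=s$, and we call $s$ its \emph{smoothing parameter}.

We write $\pi_A$ for the forgetful map that retains the set $A$ of markings, and
\[
\xi\colon\Mb_{g-1,n+2}\longrightarrow\Mb_{g,n}
\]
for the map that glues the last two markings, which we call $+$ and $-$. Divisor classes have rational coefficients. We will use the following known facts.

\begin{enumerate}[(F1)]
\item The class $\kappa=\kappa_1$ of Arbarello and Cornalba is ample, and the classes $\psi_i$ are nef \cite{Co,Ke99}. Both $\lambda$ and $\kappa$ are additive under gluing. If $\pi$ forgets the marking $i$, then $\pi^*\lambda=\lambda$ and $\kappa=\pi^*\kappa+\psi_i$. On $\Mb_g$ we have $\kappa=12\lambda-\delta$. For $g\geq1$, the class $\lambda$ is the pullback of an ample class under the Torelli morphism to the Satake compactification \cite{FC}, and this morphism determines a smooth unmarked curve.

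\item The rational Picard group of $\Mb_{g,n}$ has the same generators and relations as over $\mathbb{C}$ \cite{AC,Mo01}. For $g\geq3$ the classes $\lambda$, $\psi_i$, and the boundary classes form a basis. For $g=2$ they generate, with the single relation pulled back from $10\lambda=\delta_0+2\delta_1$ on $\Mb_2$. A class of degree zero on all one-dimensional strata vanishes; see \cite{Ke92} for $g=0$ and the formulas in \cite[Theorem 2.1]{GKM} for $g\geq2$. For $g\geq2$ all these strata lie in the image of $\xi$, so $\xi^*$ is injective.

\item The mapping class group maps with dense image to the tame fundamental group of $\M_{g,n}$, and a Dehn twist maps to a generator of an inertia group of the corresponding boundary divisor. This is Grothendieck's specialization theorem \cite[XIII]{SGA}; compare \cite[Section 5]{DM}. Since Dehn twists generate the mapping class group, moduli products are simply connected.

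\item A non-isotrivial, generically smooth semistable family of curves of positive genus over $\PP^1$ has at least four singular fibers \cite{Be81,Ng}.

\item A non-degenerate family of unmarked curves of genus $h\geq2$ over a complete curve satisfies $\deg\kappa\geq(4-4/h)\deg\lambda$ \cite{CH,Xi,Mo97}.
\end{enumerate}

\subsection{Pieces}

\begin{lemma}\label{lem_pieces}
Let $B$ be an irreducible, normal, simply connected Deligne--Mumford stack of finite type over $k$.
\begin{enumerate}[(i)]
\item Let $\Gamma$ be the dual graph of the geometric generic fiber of $f\colon B\to\Mb_{h,m}$. Then $f\simeq\xi_\Gamma\circ(f_v)_v$ with non-degenerate morphisms $f_v$.
\item Two morphisms $B\to\Mb_{h,m}$ whose fibers are isomorphic at a dense set of geometric points are isomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
A finite unramified surjection onto $B$ has a section. Indeed, an irreducible component that dominates $B$ is \'etale over $B$ by \cite[18.10.3]{EGA}, and hence is isomorphic to $B$. Apply this to the base change of $\xi_\Gamma$ along $f$, and to the space of isomorphisms between the two families.
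\end{proof}

We call the $f_v$ the \emph{pieces} of $f$. They correspond to the irreducible components of the total space. By Part (ii), a constant family is trivial.

\begin{lemma}\label{lem_descent}
Let $\pi\colon B\to B'$ be a forgetful map, or a morphism of moduli products that has connected fibers and a section. If $f\colon B\to\Mb_{h,m}$ is constant on one fiber of $\pi$, then $f$ factors through $\pi$.
\end{lemma}

\begin{proof}
By the rigidity lemma, $f$ is constant on the general fiber. If $\pi$ has a section $\sigma$, then $f\simeq f\sigma\pi$ by Lemma~\ref{lem_pieces}~(ii). This reduces us to the case $\pi\colon\Mb_{g,1}\to\Mb_g$.

The stack $B\times_{B'}B$ is irreducible and normal. It is simply connected, since $\Mb_{g,2}$ maps onto it with connected fibers. So the two pullbacks of $f$ are isomorphic, and we may adjust the isomorphism to be the identity on the diagonal. The cocycle condition is an equality between two sections of a finite unramified morphism to the connected stack $B\times_{B'}B\times_{B'}B$. It holds on the small diagonal, hence everywhere. Thus $f$ descends.
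\end{proof}

\subsection{Sub-logarithmic morphisms}
Let $B$ be a moduli product with interior $B^\circ$. Its logarithmic structure $M_B$ is the \'etale sheaf of functions that are invertible on $B^\circ$. The pointed logarithmic structure $M_B^\infty$ of \cite[Section 3]{HMU} has in addition an absorbing element $\infty$, which maps to $0\in\calO_B$. We write $B^{log}$ for $B$ with this structure. A morphism $f\colon B\to B'$ is \emph{sub-logarithmic} if the pullback of functions lifts to a morphism of sheaves of pointed monoids $f^{-1}M^\infty_{B'}\to M_B^\infty$. Such morphisms are closed under composition.

\begin{proposition}\label{prop_criterion}
For $f\colon B\to\Mb_{h,m}$ the following are equivalent:
\begin{enumerate}[(i)]
\item $f$ is sub-logarithmic;
\item the number of nodes of the fibers is constant on $B^\circ$;
\item every piece of $f$ is smooth over $B^\circ$.
\end{enumerate}
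The sub-logarithmic lift is unique when it exists.
\end{proposition}

\begin{proof}
The map $M_B^\infty\to\calO_B$ is injective, which gives uniqueness. The stalks of the logarithmic structure of $\Mb_{h,m}$ are generated by units and smoothing parameters. So a lift exists if and only if every smoothing parameter of $f$, as a germ at a point of $B$, is either zero or invertible on $B^\circ$. The parameters that are zero belong to the nodes of the generic fiber. The condition therefore says that no further node appears over $B^\circ$, which is both (ii) and (iii).
\end{proof}

In particular, tautological morphisms are sub-logarithmic.

\section{Families over curves and surfaces}\label{sec_surfaces}

\subsection{The two moduli curves}

\begin{lemma}\label{lem_04}
A non-constant family over $\Mb_{0,4}=\PP^1$ that is smooth over $\M_{0,4}$ is standard.
\end{lemma}

\begin{proof}
Let $(h,m)$ be its type. If $h\geq1$, then the underlying family of curves is a product $Y\times\PP^1$ by (F4). The markings are then constant as well, because $Y$ is not rational. So $h=0$.

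Write the markings as $0,1,\infty,u_4,\dots,u_m$. A non-constant $u_a$ has the form $s\circ\Fr_q$, where $s$ is separable of some degree $d$ and $s^{-1}\{0,1,\infty\}\subseteq\{0,1,\infty\}$. The Riemann--Hurwitz formula gives $2d-2\geq3d-3$. So $s$ lies in the group $S_3$ of automorphisms permuting $0,1,\infty$, and $u_a$ maps $\M_{0,4}$ onto itself. As the markings are disjoint over $\M_{0,4}$, no $u_b$ is constant.

If $m\geq5$, then comparing $u_4$ and $u_5$ produces a map $s\circ\Fr_q$, with $s\in S_3$, that has no fixed point in $\M_{0,4}$. For $q>1$ such a map has $q+1\geq4$ distinct fixed points in $\PP^1$. For $q=1$, a transposition fixes one of $-1,2,\frac12$, and a $3$-cycle has a fixed point but moves $0,1,\infty$. Hence $m=4$.
\end{proof}

\begin{lemma}\label{lem_11}
A non-constant family over $\Mb_{1,1}$ that is smooth over $\M_{1,1}$ is standard.
\end{lemma}

\begin{proof}
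The curves $y^2=x(x-a)(x-b)$ define a morphism $\PP(2,2)\to\Mb_{1,1}$. The source is a $\mu_2$-gerbe over the line with coordinate $t=b/a$. The points $t=0,1,\infty$ lie over the cusp, with ramification index two. Let $X$ be the pullback of our family, and let $\iota$ be the automorphism of $X$ induced by $\mu_2$. It fixes the markings. If $\iota$ were trivial, $X$ would descend to a family over $\PP^1$, which would be standard by Lemma~\ref{lem_04}. This is impossible, because the fibers depend only on $j(t)$.

So $\iota$ is a non-trivial involution, and the nodal family $X/\iota$ descends to $\PP^1$. The fixed points of $\iota$ form an \'etale cover of $\M_{0,4}$, and we claim that it is unramified over $0,1,\infty$. This is clear for a fixed point that specializes to a smooth point. If it specializes to a node $xy=s$, then $\iota$ exchanges the branches and, in suitable coordinates, the fixed locus is $x=y$, $x^2=s$. The parameter $s$ is pulled back from $\Mb_{1,1}$, so its valuation is even. This proves the claim.

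The branch points are therefore sections of $X/\iota$. After blowing up and contracting, they turn $X/\iota$ into a family of stable marked curves over $\PP^1$ that is smooth over $\M_{0,4}$. This family is non-constant, because it determines the fibers of $X$ up to finitely many choices. By Lemma~\ref{lem_04} it is a line with four points of cross-ratio $t^q$. So $X$ has genus one and $j$-invariant $j^q$, and the original family with its first marking is $\Fr_q$ by Lemma~\ref{lem_pieces}~(ii). A second marking would be a section of order two. There is none, since the monodromy permutes the three points of order two transitively.
\end{proof}

\subsection{Nodes over a surface}

\begin{proposition}\label{prop_node}
Let $S$ be a smooth projective surface, and let $f$ be a non-degenerate family over $S$ or over the gerbe of square roots of a line bundle on $S$. Then every irreducible component $C\subset S$ of the discriminant satisfies
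\[
-K_S\cdot C\leq2 .
\]
If equality holds, then $f^*\kappa\cdot C=0$.
\end{proposition}

\begin{proof}
We begin with two observations. First, let $Y\to\PP^1$ be a non-degenerate family. Let $\tau$ be a section of its smooth locus with $\tau^2=0$, which is either a marking or disjoint from the markings. The relative dualizing sheaf twisted by the markings has a class $L$ with $L\cdot\tau=0$. By the Hodge index theorem $\deg\kappa=L^2\leq0$, so $Y$ is constant.

Second, let $\Sigma$ be the locus of nodes of a non-degenerate family over a smooth two-dimensional base. It is finite and unramified over the base, and \'etale locally it is the divisor $s=0$, where $s$ is the smoothing parameter. Its conormal bundle is the tensor product of the cotangent lines of the two branches. Let $Z$ be a complete irreducible component of $\Sigma$ with its reduced structure, and let $a$ be its multiplicity. Locally $s=r^as'$, where $r$ is an equation of $Z$, and the functions $s'$ define a non-zero section of $N_\Sigma\otimes N_Z^{-a}$ on $Z$. Hence
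\begin{equation}\label{eq_normal}
a\deg N_Z\leq\deg N_\Sigma|_Z=-(\psi+\psi')\cdot Z\leq0 .
\end{equation}

Now choose $Z$ lying over $C$, say of degree $d$. Let $\widetilde Z$ and $\widetilde C$ be the normalizations. The map $Z\to C$ is generically \'etale, so Riemann--Hurwitz, adjunction, and \eqref{eq_normal} give
\[
d\big(2g(\widetilde C)-2\big)\leq\deg\omega_{\widetilde Z}\leq\deg\omega_Z=d\,K_S\cdot C+\deg N_Z\leq d\,K_S\cdot C .
\]
This proves the inequality.

Suppose that $-K_S\cdot C=2$. Then $\widetilde C=\PP^1$, and $Z=\widetilde Z$ is \'etale over $\widetilde C$. So $\nu\colon\PP^1\to S$ is unramified with trivial normal bundle. Its deformations are unobstructed, and we obtain a smooth pointed curve $(T,0)$ and a dominant morphism $\PP^1\times T\to S$ extending $\nu$. After shrinking $T$ and composing with a double cover $\PP^1\to\PP^1$, it lifts to the gerbe. We thus have a non-degenerate family $X$ over $\PP^1\times T$ whose discriminant contains $R_0$, where $R_t=\PP^1\times\{t\}$.

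A component $Z$ of the locus of nodes over $R_0$ is isomorphic to $R_0$, and $N_Z$ is trivial. By \eqref{eq_normal} we have $\psi\cdot Z=0$. By the first observation, a piece of $X|_{R_0}$ adjacent to this node is a trivial family. Let $\tau$ be a general constant section of this piece. The relative tangent bundle of $X$ is trivial along $\tau$, and $H^1(\PP^1,\calO)=0$. So, after an \'etale base change on $T$, the section $\tau$ extends to $\PP^1\times T$. For general $t$ the first observation applies to $X|_{R_t}$ and shows that $\kappa$ has degree zero on $R_t$. It therefore has degree zero on $R_0$ and on $C$.
\end{proof}

\subsection{Products}

\begin{lemma}\label{lem_product}
Suppose that Theorem~\ref{thm_class} holds for each factor of $B$. Then every non-degenerate family $f$ over $B$ is pulled back from one factor. In particular, Theorem~\ref{thm_class} holds for $B$.
\end{lemma}

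\begin{proof}
The numerical class of $f^*\kappa$ on a factor does not depend on the points chosen in the other factors. By Lemma~\ref{lem_descent} we must show that it is non-zero for at most one factor. Suppose that it is non-zero for $B_1$ and $B_2$. Fixing general points in the other factors, we may assume $B=B_1\times B_2$.

Only finitely many standard maps on $B_1$ pull $\kappa$ back to a given numerical class. If $f|_{B_1\times\{y\}}$ were standard for a dense set of $y$, then one standard map would occur for a dense set of $y$, and $f$ would not depend on $B_2$. So, for general $y$, this restriction factors through a forgetful map to a one-dimensional moduli stack $C_1$. The same holds for $B_2$. By Lemma~\ref{lem_descent}, $f$ factors through $C_1\times C_2$.

Choose surjections $\PP^1\to C_i$. We obtain a non-degenerate family over $\PP^1\times\PP^1$ on which $\kappa$ is ample. Every curve in this surface has anticanonical degree at least two, so the discriminant is empty by Proposition~\ref{prop_node}. The restriction to a ruling now contradicts Lemma~\ref{lem_04}.
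\end{proof}

\section{Morphisms in genus zero}\label{sec_zero}

We regard functions on $\M_{0,n}$ as $\mathrm{PGL}_2$-invariant functions of $(z_1,\dots,z_n)\in(\PP^1)^n$.

\begin{lemma}\label{lem_zero}
A non-degenerate family $f$ over $\Mb_{0,n}$ whose discriminant meets $\M_{0,n}$ factors through a forgetful map to $\Mb_{0,4}$.
\end{lemma}

\begin{proof}
We may assume that $f$ does not factor through a map forgetting one marking. Suppose that $n\geq5$. Let $Z$ be a component of the discriminant meeting $\M_{0,n}$, and let $z_a$ be a variable that occurs in its equation. For $b\neq a$, let $S$ be a general fiber of the map forgetting $a$ and $b$. This is the blow-up of $\PP^1\times\PP^1$, with coordinates $(z_a,z_b)$, at the points $(z_i,z_i)$ for $i\neq a,b$. Let $D\subset S$ be the strict transform of the diagonal. There is a component $C$ of $Z\cap S$ that meets the interior and has bidegree $(d,e)$ with $d>0$. Proposition~\ref{prop_node} gives
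\[
-K_S\cdot C=D\cdot C+d+e\leq2 .
\]
If $e=0$, then $C$ is a fiber of the map forgetting $b$ and equality holds. Then $f$ is constant on $C$, which contradicts our assumption by Lemma~\ref{lem_descent}. So $d=e=1$ and $D\cdot C=0$. In particular $z_b$ occurs in the equation of $Z$ too, and the argument applies to every pair $\{a,b\}$.

The curve $C$ passes through two of the blown-up points. Let $I(a,b)=\{i,j\}$ be their indices. We have $f^*\kappa\cdot C=0$, so $f$ is constant on the members of the pencil $|C|$, in every such surface $S$. Its general members are orbit closures for the diagonal action on $(z_a,z_b)$ of the torus that fixes $z_i$ and $z_j$. Let $u$ be a non-constant rational function that is constant on the fibers of $f$. After extracting $p$-th roots we may assume $du\neq0$. With $P_{ab}(z)=(z-z_i)(z-z_j)$ we find
\[
P_{ab}(z_a)\,\partial_au+P_{ab}(z_b)\,\partial_bu=0 .
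\]
So no partial derivative of $u$ vanishes, and for distinct $a,b,c$ we obtain
\[
P_{ab}(z_a)P_{bc}(z_b)P_{ca}(z_c)=-P_{ab}(z_b)P_{bc}(z_c)P_{ca}(z_a).
\]
For $i\notin\{a,b,c\}$, the factor $z_a-z_i$ shows that $i\in I(a,b)$ if and only if $i\in I(a,c)$. Thus, if $I$ is the union of all the $I(a,b)$, then $I(a,b)=I\setminus\{a,b\}$ for every pair. Taking $a,b\in I$ gives $|I|=4$. Taking $b\notin I$ then gives $|I(a,b)|\geq3$, a contradiction.
\end{proof}

The last part of the next proof is an argument with cross-ratios, of the kind used for holomorphic maps of configuration spaces in \cite{Li}.

\begin{proposition}\label{prop_zero}
Theorem~\ref{thm_class} holds for $B=\Mb_{0,n}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem_zero} we may assume that $f$ is smooth over $\M_{0,n}$. Its restriction to each one-dimensional stratum is then sub-logarithmic, and by Lemma~\ref{lem_04} the non-constant pieces of this restriction have genus zero. So $f^*\lambda=0$ by (F2). If $h\geq1$, the underlying curve is constant by (F1), and so are the markings, since $B$ is rational. Hence $h=0$.

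Write the markings as $0,1,\infty,u_4,\dots,u_m$, with $u_a\colon B\to\PP^1=\Mb_{0,4}$. If $u_a$ is non-constant, then Lemma~\ref{lem_zero} applies to its composition with a suitable automorphism of $\PP^1$. Together with Lemma~\ref{lem_04}, this shows that $u_a$ is a Frobenius power of a cross-ratio of four variables. Let $Q_a$ be their set of indices. Such a function takes every value in $\M_{0,4}$ on $\M_{0,n}$, so no $u_b$ is constant. Moreover $Q_a\neq Q_b$ for $a\neq b$, by Lemma~\ref{lem_04} applied to $(0,1,\infty,u_a,u_b)$.

Let $r\in Q_a\setminus Q_b$. As a function of $z_r$ alone, $u_a$ is bijective and $u_b$ is constant. The solution of $u_a=u_b$ lies outside $\M_{0,n}$, so it is $z_r=z_i$ for some $i\notin Q_a$. Thus $u_b=u_a[r\to i]$, meaning that $u_b$ arises from $u_a$ by substituting $z_i$ for $z_r$.

Suppose that $u_b=u_4[r\to i]$ and $u_c=u_4[s\to j]$ with $r\neq s$. Since $Q_b$ and $Q_c$ differ in one element, we have $i=j$ and $u_c=u_b[s\to r]$. Then $u_4$ is symmetric in $z_r$ and $z_s$, which is false. So all $u_b$ arise from $u_4$ by substituting for the same variable. This says that $f$ is standard.
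\end{proof}

\section{Morphisms in genus one}\label{sec_one}

Let $n\geq2$, and let $\rho\colon\Mb_{1,n}\to\Mb_{1,1}$ be the forgetful map. Its fiber over the cusp is the image of $\xi$. For $n=2$ it is the universal elliptic curve. We denote the zero section by $O$, so that $\psi:=\psi_1=\psi_2=\lambda+O$.

\subsection{The nodal fiber}

\begin{lemma}\label{lem_12}
Every component of the discriminant of a non-degenerate family $f$ over $\Mb_{1,2}$ is either $O$ or a fiber of $\rho$.
\end{lemma}

\begin{proof}
Suppose that $Z$ is another component. Write $f^*\kappa=a\lambda+b\psi$. This class is non-zero, and intersecting it with $O$ and with a fiber shows $a,b\geq0$. Hence $f^*\kappa\cdot Z>0$.

Let $S$ be a semistable rational elliptic surface with a section. It maps onto $\Mb_{1,2}$, and $-K_S$ is the class of a fiber. By Proposition~\ref{prop_node}, every horizontal component of the preimage of $Z$ is a section of $S$. Consider the following surfaces from Beauville's list \cite{Be82}:
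\[
\begin{array}{lll}
y^2=x(x-1)(x-t^2), & I_4,I_4,I_2,I_2; & \\
y^2+(1-t)xy-ty=x^3-tx^2,\qquad & I_5,I_5,I_1,I_1 & (p\neq5);\\
y^2+txy+y=x^3, & I_9,I_1,I_1,I_1 & (p\neq3).
\end{array}
\]
Their singular fibers are as indicated. By the Shioda--Tate formula and the unimodularity of the N\'eron--Severi lattice, their groups of sections have orders $8$, $5$, and $3$. So a point of $Z$ in the geometric generic fiber of $\rho$ is killed by two coprime integers, and $Z=O$.
\end{proof}

By Proposition~\ref{prop_zero}, a non-constant piece of a family over $\Mb_{0,N}$ is either $\Fr_q\circ\pi_A$ or factors through some $\pi_A$ with $|A|=4$. We call $A$ its \emph{support}. Let $D_{ab}\simeq\Mb_{0,N-1}$ be the divisor where $a$ and $b$ collide, and let $\overline A$ be the image of $A$ after identifying $a$ with $b$. The restriction of the piece to $D_{ab}$ is constant if $|\overline A|=3$. Otherwise it has exactly one non-constant piece, with support $\overline A$. The restriction is non-degenerate if $\{a,b\}\not\subseteq A$.

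\begin{lemma}\label{lem_support}
Let $f$ be any family over $\Mb_{1,n}$. Every non-constant piece of $f\xi$ is standard, and its support contains both $+$ and $-$.
\end{lemma}

\begin{proof}
Let $Y$ be such a piece and $A$ its support. Suppose first that $A$ contains exactly one of $+$ and $-$. The involution of $\Mb_{0,n+2}$ that exchanges these markings lifts to the family $f\xi$. It carries $Y$ to a piece with a different support. It fixes $D=D_{+-}$ pointwise, and so it acts on the generic fiber over $D$ and moves the irreducible component $Y|_D$.

On the other hand, $D$ is the fiber over the cusp of the boundary divisor $\Mb_{0,n+1}\times\Mb_{1,1}$ of $\Mb_{1,n}$, and this action is induced by the automorphism $-1$ of the elliptic tail. Let $W$ be the piece of $f$ over this product that contains $Y|_D$. By Lemma~\ref{lem_product} it is pulled back from one factor. This must be the first factor, as $Y|_D$ is non-constant. So $W|_D$ is non-degenerate and equals $Y|_D$. But $W$ is a family over the product, so it is preserved by the automorphisms of points of the base. This is a contradiction.

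Suppose next that $A$ contains neither $+$ nor $-$, and pick $d\in A$. Let $R$ be the moduli space of rational curves marked by $\{1,\dots,n\}\setminus\{d\}$ and two further points $e,e'$. Map $R$ to $\Mb_{1,n}$ by attaching, at $e$ and $e'$, a line that carries $d$. This map lifts to two isomorphisms $R\simeq D_{d-}$. In the first, $+$ corresponds to $e$ and $\{d,-\}$ to $e'$. In the second, the roles of $e$ and $e'$ are reversed. The first lift shows that the family over $R$ has a piece with support $(A\setminus\{d\})\cup\{e'\}$. By the second, this piece comes from a piece of $f\xi$ whose support contains $+$ but not $-$. We have just excluded this.

It remains to show that $Y$ is standard when $A=\{a,b,+,-\}$. Restricting to a section of $\pi_{\{a,b\}}$, we may assume $n=2$. If $Y$ had a node over a point $z\in\M_{0,4}$, then its smoothing parameter on $\Mb_{1,2}$ would vanish at $\xi(z)$, but not along the nodal fiber. Since $\xi(z)\notin O$, this contradicts Lemma~\ref{lem_12} for a piece of $f$. So $Y$ is standard by Lemma~\ref{lem_04}.
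\end{proof}

\subsection{The classification}

\begin{proposition}\label{prop_one}
Theorem~\ref{thm_class} holds for $B=\Mb_{1,n}$.
\end{proposition}

\begin{proof}
Assume that $f$ does not factor through $\rho$. By Lemma~\ref{lem_descent}, $f\xi$ is non-constant. If $h=0$, there is a cross-ratio $u\colon B\to\Mb_{0,4}$ with $u\xi$ non-constant. Its composition with a suitable automorphism of $\PP^1$ violates Lemma~\ref{lem_support}. So $h\geq1$.

By Lemma~\ref{lem_support} we have $\xi^*f^*\lambda=0$. By (F1), the rigidity lemma, and Lemma~\ref{lem_descent}, the underlying family of curves (with one marking if $h=1$) is pulled back along $\rho$. Let $E$ be the geometric generic elliptic curve, with markings $x_a$. Let $Y$ be the corresponding curve of genus $h$, with markings $y_i$. The fiber of $\rho$ over $E$ is birational to $E^{n-1}$, and some $y_i$ is a non-constant rational map from it to $Y$. Hence $h=1$.

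Let $f_{ij}\colon B\to\Mb_{1,2}$ retain the markings $y_i$ and $y_j$, and suppose that $y_j-y_i$ is non-constant. Then $f_{ij}\xi$ has a non-constant piece. By Lemma~\ref{lem_support} this piece has genus zero. So it has type $(0,4)$, it is the only piece, and its support is some $\{a,b,+,-\}$. Therefore $f_{ij}$ is constant on the fiber of $\pi_{\{a,b\}}$ over a general nodal curve, and it factors through a non-degenerate family over $\Mb_{1,2}$. In particular $y_j-y_i=\gamma(x_b-x_a)$ for a non-constant morphism $\gamma\colon E\to Y$. Lemma~\ref{lem_12} gives $\gamma^{-1}(0)=\{0\}$, so $\gamma$ is a purely inseparable isogeny. We conclude that $Y\simeq E^{(q)}$. Fix such an isomorphism; it is unique up to sign. After exchanging $a$ and $b$ if necessary, we have
\begin{equation}\label{eq_roots}
y_j-y_i=F(x_b-x_a),
\end{equation}
where $F\colon E\to E^{(q)}$ is the relative Frobenius.

No difference $y_j-y_i$ with $i\neq j$ is constant. Otherwise, choose $l$ such that $y_l-y_i$ and $y_l-y_j$ are non-constant. By \eqref{eq_roots} both vanish when all $x_a$ coincide, which forces $y_i=y_j$.

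So $y_j-y_1=F(v_j)$ for $j\geq2$, where the $v_j$ and their pairwise differences are linear forms of the shape $x_b-x_a$. Any two of the $v_j$ share their positive or their negative term. It follows that they all share the same one. Changing the sign of the isomorphism $Y\simeq E^{(q)}$ if necessary, we get $v_j=x_{b_j}-x_a$. By Lemma~\ref{lem_pieces}~(ii), $f$ is standard.
\end{proof}

\section{Morphisms in higher genus}\label{sec_high}

\subsection{The Segre cubic}

\begin{lemma}\label{lem_segre}
Every non-degenerate family $f$ over $\Mb_2$ is smooth over $\M_2$.
\end{lemma}

\begin{proof}
Let $U$ be the quotient by $\mathrm{PGL}_2$ of the set of points in $(\PP^1)^6$ with no three equal coordinates. It is smooth. The invariants of multidegree $(1,\dots,1)$ identify it with the complement of ten points in a cubic threefold in $\PP^4$; see \cite{HMSV} for a treatment in all characteristics. The universal line over $U$ has a section, so its double cover branched at the six points exists over the gerbe of square roots of a line bundle on $U$. This defines a morphism from the gerbe onto $\Mb_2\setminus\Delta_1$, with finite fibers over $\M_2$.

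An invariant hypersurface of multidegree $(d_1,\dots,d_6)$ defines a divisor in $U$. Its degree in $\PP^4$ is an additive symmetric function of the $d_i$ that takes the value $3$ at $(1,\dots,1)$. So this degree is $\frac12\sum d_i$. In particular, the only divisors of degree one are the diagonals $z_i=z_j$.

Suppose that the discriminant of $f$ meets $\M_2$. Then its preimage in $U$ has a component $Z$ that is not a diagonal. A general hyperplane section $S$ of $U$ is a smooth projective cubic surface, and $C=Z\cap S$ is an integral curve with $-K_S\cdot C=\deg Z\geq2$. By Proposition~\ref{prop_node} we have $f^*\kappa\cdot C=0$. Write $f^*\kappa=a\lambda+b\delta_1$. Since $\delta_1\cdot C=0$ and $\lambda\cdot C>0$, we get $a=0$. Neither $\delta_1$ nor $-\delta_1$ is nef, so $b=0$. Then $f$ is constant and has no discriminant, a contradiction.
\end{proof}

\subsection{Recognizing Frobenius}
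The next lemma recovers a morphism from its monodromy, in the spirit of \cite{Fa}. Its first step is a simple case of the uniqueness of the symplectic representation \cite{Ko}.

We use two further known results. First, the Jacobian of the generic curve has monodromy group $\mathrm{Sp}_{2g}(\Z_\ell)$ for every prime $\ell\neq p$ \cite[Section 5]{DM}. If $p>0$, it is ordinary with $p$-adic monodromy group $\mathrm{GL}_g(\Z_p)$ \cite{Ek,AP}. Second, abelian varieties over a finitely generated field of characteristic different from two are isogenous if their rational $\ell$-adic Tate modules are isomorphic \cite{Za,FW}.

\begin{lemma}\label{lem_frobenius}
Let $g\geq2$, and let $f\colon\Mb_g\to\Mb_g$ be surjective with $f(\M_g)\subseteq\M_g$ and $f^*\lambda=c\lambda$ for some $c\geq1$. If $f$ maps the generic point of $\Delta_0$ to an irreducible curve with one node, then $f=\Fr_q$ for some $q$.
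\end{lemma}

\begin{proof}
Fix $\ell\neq p$. Let $V$ be the local system of Tate modules on $\M_g$, with coefficients in $\overline\Q_\ell$, and let $V'=f^*V$. Since $f$ is dominant, $V'$ is irreducible. It is tame, since its local monodromy along the boundary is unipotent. By (F3) it is a representation of the mapping class group, and by our hypothesis the twist about a non-separating curve acts as a non-trivial transvection.

The mapping class group is generated by the twists about the $2g+1$ Humphries curves \cite{FM}. These are non-separating, any two meet at most once, and their intersection graph is a tree. Let the twists act on $V'$ by $x\mapsto x+\langle x,v_i\rangle v_i$. For disjoint curves, commutation gives $\langle v_i,v_j\rangle=0$. For curves that meet once, the braid relation gives $\langle v_i,v_j\rangle=\pm1$ or $v_i=\pm v_j$. All such pairs of curves are equivalent under the mapping class group, so the second alternative would make the monodromy cyclic, which it is not. After changing signs along the tree, the Gram matrix of the $v_i$ is thus the same as for $V$. By irreducibility the $v_i$ span $V'$, so $V'$ is the quotient of $\overline\Q_\ell^{\,2g+1}$ by the radical of this matrix. The same holds for $V$, and hence $V'\simeq V$.

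Let $K$ be the function field of $\M_{g,1}$, let $C/K$ be the generic curve, and let $J$ and $J'$ be the Jacobians of $C$ and $f(C)$. The $\mathrm{Gal}(K)$-equivariant maps between their rational Tate modules form a line. Let $k_0\subseteq k$ be a finitely generated field over which $f$ is defined. The Galois group of $k_0$ acts on this line by a character, whose square is trivial because of the Weil pairings. The isogeny theorem, applied over an extension of $k_0(\M_{g,1})$ of degree at most two, gives an isogeny $\phi\colon J\to J'$ over $\overline K$.

We have $\mathrm{End}(J_{\overline K})=\Z$, so $\Hom(J_{\overline K},J'_{\overline K})\simeq\Z$ and the kernel of $\phi$ is Galois invariant. By the description of the monodromy groups, its $\ell$-primary part is some $J[\ell^r]$ for every $\ell\neq p$. If $p>0$, its $p$-primary part is the product of the kernel of a power of Frobenius with some $J[p^r]_{\mathrm{red}}$. It follows that $J'\simeq J^{(q)}$ over $\overline K$, where $q=p^e$ with $e\in\Z$, and $q=1$ if $p=0$. These abelian varieties have only one principal polarization, so $f(C)\simeq C^{(q)}$ by the Torelli theorem. If $q<1$, then $\Fr_{1/q}\circ f$ is the identity, which contradicts $c\geq1$. So $q\geq1$, and Lemma~\ref{lem_pieces}~(ii) gives $f=\Fr_q$.
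\end{proof}

\subsection{The induction}
Let $g\geq2$, and assume Theorem~\ref{thm_class} for the stacks $\Mb_{g-1,n}$. Let $f$ be a family over $\Mb_{g,n}$. Every non-constant piece of $f\xi$ is standard or, if $g=2$, factors through $\Mb_{1,1}$. In both cases it pulls $\lambda$ back to a non-negative multiple of $\lambda$. Since $\xi^*$ is injective, we have
\begin{equation}\label{eq_lambda}
f^*\lambda=c\lambda\qquad\text{for some }c\geq0 .
\end{equation}

\begin{proposition}\label{prop_unmarked}
Let $h\geq2$. If $f\colon\Mb_g\to\Mb_h$ is non-constant and non-degenerate, then $h=g$ and $f=\Fr_q$.
\end{proposition}

\begin{proof}
By (F1) we have $c>0$. Since $\lambda^{3g-3}\neq0$ on $\Mb_g$, it follows that $h\geq g$.

All non-constant pieces of $f\xi$ are standard. For $g\geq3$ this is the induction hypothesis. For $g=2$ we use in addition that $f\xi$ is sub-logarithmic by Lemma~\ref{lem_segre}, so that Lemma~\ref{lem_11} applies. Write these pieces as $\Fr_{q_w}\circ\pi_{A_w}$ with $A_w\subseteq\{+,-\}$. Then $c=\sum q_w\geq1$. No $A_w$ is empty, since an unmarked piece would be the whole curve, and its genus is $g-1<h$. Put
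\[
N=c\kappa-f^*\kappa=f^*\delta-c\delta .
\]
By (F1) we have
\begin{equation}\label{eq_N}
\xi^*N=\sum_{A_w=\{+\}}q_w\psi_-+\sum_{A_w=\{-\}}q_w\psi_+ .
\end{equation}
This class vanishes on the divisor $D\simeq\Mb_{g-1,1}$ where $+$ and $-$ collide.

Suppose that $g\geq3$, and write $N=a\lambda-\sum b_i\delta_i$, with the convention $b_i=b_{g-i}$. Then
\[
0=N|_D=a\lambda+b_1\psi-b_0\delta_0-\sum_{i=1}^{g-2}b_{i+1}\delta_{i,\{1\}} .
\]
By (F2) all coefficients vanish. (If $g=3$, we get $b_2=b_1=0$, while $(a,b_0,b_2)$ is a multiple of $(10,1,2)$.) So $N=0$ and $f^*\delta=c\delta$. The Torelli morphism contracts all boundary divisors and no other divisor. Hence $f^*\delta\cdot\lambda^{3g-4}=0$, and the discriminant of $f$ is contained in the boundary. Together with Lemma~\ref{lem_segre}, this shows that $f(\M_g)\subseteq\M_h$ for all $g\geq2$.

Suppose that $g=2$. The classes vanishing on $D$ are the multiples of $\lambda+\delta_1$, and $\xi^*(\lambda+\delta_1)=\psi$. By \eqref{eq_N}, $N$ is a non-negative multiple of $\lambda+\delta_1$.

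Now let $P\to\Mb_g$ be the family of hyperelliptic curves given by the double cover of $\PP^1\times\PP^1$ branched along a general curve of bidegree $(2g+2,2)$. It has $\lambda\cdot P=g$, $\kappa\cdot P=4g-4$, and $\delta_1\cdot P=0$. In all cases $N\cdot P\geq0$, and $f|_P$ is non-degenerate. By (F5),
\[
\Big(4-\frac4h\Big)cg\leq f^*\kappa\cdot P=\Big(4-\frac4g\Big)cg-N\cdot P .
\]
Since $h\geq g$, we conclude that $h=g$ and $N\cdot P=0$. So $N=0$ for $g=2$ as well.

The class $f^*\kappa=c\kappa$ is ample, so $f$ is surjective. By \eqref{eq_N}, every $A_w$ equals $\{+,-\}$. The generic fiber over $\Delta_0$ is thus a stable curve of genus $g$ with a component of type $(g-1,2)$. Such a curve is irreducible with one node. Now apply Lemma~\ref{lem_frobenius}.
\end{proof}

\begin{proposition}\label{prop_high}
Every non-constant non-degenerate morphism $f\colon\Mb_{g,n}\to\Mb_{h,m}$ is standard.
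\end{proposition}

\begin{proof}
We first note that a morphism $u$ from $\Mb_{g,n}$ to a smooth projective curve is constant (compare \cite[Corollary 0.10]{GKM}). If the curve has positive genus, this follows from (F3). If it is $\PP^1=\Mb_{0,4}$, then $u\xi$ is constant or factors through $\Mb_{1,1}$. So $u^*\calO(1)$ is a multiple of $\lambda$ with square zero, and it vanishes.

Applying this to cross-ratios, to the $j$-invariant, and to the markings of a constant curve, we see that $h\geq2$ and that the underlying unmarked family is non-constant. By \eqref{eq_lambda} and (F1), this family is constant on a general fiber of $\Mb_{g,n}\to\Mb_g$. By Lemma~\ref{lem_descent} and Proposition~\ref{prop_unmarked}, it is $\Fr_q\circ\pi_\emptyset$.

Let $C$ be the geometric generic curve of genus $g$. The markings of $f$ are morphisms $y_j\colon C^n\to C^{(q)}$. Suppose that one of them is constant. Lemma~\ref{lem_descent} then gives a morphism $\Mb_g\to\Mb_{g,1}$ lifting $\Fr_q$. Frobenius induces isomorphisms on automorphism groups, and $\Mb_{g,1}$ is the universal curve. So every stable curve of genus $g$ would have a point fixed by all its automorphisms. For $g=2$ this fails for two lines meeting in three points. For $g\geq3$ it fails for a cycle of $g-1$ copies of a two-pointed elliptic curve.

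Non-constant maps $C\to C^{(q)}$ are rigid, because the tangent bundle of the target has negative degree. So $y_j$ depends on a single coordinate $x_{a_j}$. By Riemann--Hurwitz it is a power of Frobenius followed by an isomorphism. Distinct Frobenius twists of $C$ are not isomorphic, and $\Aut(C)$ is trivial for $g\geq3$ and generated by the hyperelliptic involution $\iota$ for $g=2$. Writing $F\colon C\to C^{(q)}$ for the relative Frobenius, we get $y_j=F(x_{a_j})$ or, if $g=2$, possibly $y_j=\iota F(x_{a_j})$.

If $g=2$, we may apply $\iota$ to all markings and assume that $y_1=F(x_{a_1})$. Suppose that $y_j=\iota F(x_{a_j})$ for some $j$. Retain $y_1$ and $y_j$, and restrict to a section $\Mb_{2,1}\to\Mb_{2,n}$ that attaches a fixed rational curve. We obtain a morphism $\Mb_{2,1}\to\Mb_{2,2}$ extending $(C,x)\mapsto\Fr_q(C,x,\iota x)$. Its pullback to $\Mb_{1,3}$ has a piece of type $(1,4)$ with three-dimensional image, which contradicts Proposition~\ref{prop_one}. So $y_j=F(x_{a_j})$ for all $j$, and $f$ is standard by Lemma~\ref{lem_pieces}~(ii).
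\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_class}]
For a single factor, use Propositions~\ref{prop_zero}, \ref{prop_one}, and \ref{prop_high} and induction on the genus. Lemma~\ref{lem_product} gives the general case.
\end{proof}

\section{Tautological morphisms in logarithmic and tropical geometry}\label{sec_trop}

\subsection{Sub-logarithmic lifts}

\begin{theorem}\label{thm_log}
Let $B$ be a moduli product.
\begin{enumerate}[(i)]
\item A morphism $f\colon B\to\Mb_{h,m}$ lifts to a sub-logarithmic morphism $f^{log}\colon B^{log}\to\Mb^{log}_{h,m}$ if and only if it is tautological. The lift is unique.
\item All morphisms from $B$ to the stacks $\Mb_{h,m}$ are sub-logarithmic if and only if every factor of $B$ of positive dimension has genus at least two.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop_criterion} gives uniqueness and shows that tautological morphisms lift. Conversely, let $f$ be sub-logarithmic. By Theorem~\ref{thm_class}, a piece of $f$ is constant, or standard, or of the form $\varphi\circ\pi$, where $\pi$ is a projection followed by a forgetful map to $\Mb_{0,4}$ or $\Mb_{1,1}$. In the last case $\pi$ maps $B^\circ$ onto the interior, so $\varphi$ is smooth over the interior by Proposition~\ref{prop_criterion}. By Lemmas~\ref{lem_04} and~\ref{lem_11}, $\varphi$ is constant or standard. This proves (i).

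If all factors of positive dimension have genus at least two, there is no such map $\pi$, and every morphism is tautological by Theorem~\ref{thm_class}. The converse is the first example of Section~\ref{sec_examples}.
\end{proof}

\subsection{Tropicalization}
We use the extended cone stack $\Mb_{g,n}^{trop}$ of \cite[Section 5]{HMU}, which parametrizes stable tropical curves whose edge lengths are non-zero elements of a pointed monoid. As in that paper, we also regard it as a fibered category over pointed logarithmic schemes $S$. The morphism $\trop\colon\Mb_{g,n}^{log}\to\Mb_{g,n}^{trop}$ assigns to a geometric point $s$ of $S$ the dual graph of the fiber. The length of an edge is the image of its smoothing parameter in the characteristic monoid $\overline M_{S,s}$. For a moduli product $B$, let $B^{trop}$ be the corresponding product.

\begin{definition}
Let $f=\xi_\Gamma\circ(f_v)_v$ be a tautological morphism, written in terms of its pieces. Given a tuple of tropical curves in $B^{trop}$, define a tropical curve $G_v$ for each vertex $v$ of $\Gamma$ as follows.
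\begin{enumerate}[(i)]
\item If $f_v$ is constant, then $G_v$ is a single vertex of genus $h_v$ with $m_v$ legs.
\item If $f_v$ is $\Fr_q\circ\pi_A$ on some factor, take the tropical curve in that factor and delete the legs outside $A$. Stabilize, adding the lengths of edges that are merged, and multiply all lengths by $q$.
\end{enumerate}
The value of $f^{trop}$ is obtained by joining the legs of the $G_v$ according to $\Gamma$, with new edges of length $\infty$.
\end{definition}

These operations commute with applying a homomorphism of pointed monoids to the lengths and contracting the edges of length zero. So they define a morphism $f^{trop}\colon B^{trop}\to\Mb_{h,m}^{trop}$, both of extended cone stacks and of fibered categories over pointed logarithmic schemes. For the clutching and gluing maps it is the morphism constructed in \cite{HMU}.

\begin{theorem}\label{thm_trop}
For every sub-logarithmic morphism $f\colon B\to\Mb_{h,m}$ the diagram
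\[
\begin{CD}
B^{log}@>\trop>>B^{trop}\\
@Vf^{log}VV @VVf^{trop}V\\
\Mb_{h,m}^{log}@>\trop>>\Mb_{h,m}^{trop}
\end{CD}
\]
commutes. If the factors of $B$ have genus at least two, this applies to every morphism $f$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm_log}, $f$ is tautological, so $f^{trop}$ is defined. Let $b$ be a geometric point of $B$. By construction, the dual graph of $f(b)$ is canonically the underlying graph of $f^{trop}(\trop b)$, compatibly with generization and with automorphisms. It remains to compare the edge lengths in $\overline M{}^\infty_{B,b}$.

A node that comes from an edge of $\Gamma$ has smoothing parameter $0$, and hence length $\infty$. Any other node lies in a standard piece. Under a forgetful map, a chain of nodes with smoothing parameters $s_1,\dots,s_r$ is contracted to a node with parameter $s_1\cdots s_r$, up to a unit (compare \cite[Section 8]{ACP}). The map $\Fr_q$ raises this parameter to the $q$-th power. The length of the node is therefore $q$ times the sum of the lengths along the chain, as required.

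Finally, let $S\to B^{log}$ be a morphism from a pointed logarithmic scheme that sends a geometric point $s$ to $b$. Both tropical curves at $s$ arise from those at $b$ by applying $\overline M{}^\infty_{B,b}\to\overline M_{S,s}$. So they agree, naturally in $S$.
\end{proof}

Theorems~\ref{thm_log} and~\ref{thm_trop} together prove Theorem~\ref{thm_main}.

\end{document}
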